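\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Spectral triangles and Riesz bases of Hill operators]
{Spectral triangles and Riesz bases of Hill operators with potentials
in weighted spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=-d^2/dx^2+v(x)$ be the Hill operator on $[0,\pi]$ with a complex
potential $v=\sum_{2\mathbb{Z}}V(k)e^{ikx}$. For wide classes of
potentials in weighted spaces, Djakov and Mityagin expressed through
$V(\pm2n)$ the asymptotic shape of the triangle formed by the periodic
(or antiperiodic) eigenvalues $\lambda_n^\pm$ and the Dirichlet
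eigenvalue $\mu_n$. They also showed that the Riesz basis property is
equivalent to $|V(-2n)|\asymp|V(2n)|$.

We give a short self-contained proof of their theorem, under the same
hypotheses. The Dirichlet problem is written as a periodic (or
antiperiodic) problem with a point source. Then $\mu_n$ is a zero of
one $3\times3$ determinant, and $\lambda_n^\pm$ are the zeros of its
upper left $2\times2$ minor.
\end{abstract}

\maketitle

\section{Introduction}

Periodic and antiperiodic boundary conditions are regular but not
strictly regular, so the root functions of a non-self-adjoint Hill
operator
$$
Ly=-y''+v(x)y,\qquad v(x)=\sum_{k\in2\mathbb{Z}}V(k)e^{ikx},
\qquad 0\le x\le\pi,
$$
may fail to contain a Riesz basis. The question of when they do has
been approached from two sides.

For potentials of finite smoothness it was studied by Kerimov and
Mamedov \cite{KeM}, Dernek and Veliev \cite{DV}, Makin \cite{Ma}, and
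Shkalikov and Veliev \cite{SV}. The last two papers give classes of
potentials for which the answer is the condition
\begin{equation}
\label{ratio} |V(-2n)|\asymp|V(2n)|.
\end{equation}

The other approach grew out of the study of the {\em spectral triangle}
formed by the two periodic or antiperiodic eigenvalues $\lambda_n^\pm$
and the Dirichlet eigenvalue $\mu_n$ near $n^2$. Kappeler and Mityagin
\cite{KM} reduced the search for $\lambda_n^\pm$ to a $2\times2$
matrix, with off-diagonal entries $\beta_n^\pm(z)$. This method was
developed by Djakov and Mityagin \cite{DM06,DM09} and by P\"oschel
\cite{P}. General criteria for the Riesz basis property were found in
\cite{DM12}, and by other means in \cite{GT}. Asymptotic formulas for
the sides of the triangle were obtained in \cite{DM13}, and recently
refined for two-term potentials by Anahtarc{\i} \cite{A}.

In \cite{DM14} Djakov and Mityagin described classes of potentials in
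weighted spaces, ranging from singular to analytic ones, for which
\eqref{ratio} is equivalent to the Riesz basis property and, barring
cancellation in the second formula,
$$
\lambda_n^+-\lambda_n^-\sim2\sqrt{V(-2n)}\sqrt{V(2n)},\qquad
\mu_n-\lambda_n^\pm\sim-\frac12\left(\sqrt{V(2n)}\pm\sqrt{V(-2n)}\right)^2.
$$
This is their main result, Theorem~14 (in the numbering of the arXiv
version). What is proved in \cite{DM14} itself is the relation
$\beta_n^\pm(z)\sim V(\pm2n)$. The rest is imported: the localization
of spectra and the reduction for singular potentials \cite{DM10,DM09},
the basis criterion of \cite{DM12}, and the formulas of \cite{DM13}.
The last of these rest on two-sided estimates of the triangle from
\cite{DM06,DM09} and on a geometric comparison of Dirichlet and
periodic eigenvectors.

This note proves the whole theorem (Theorem~\ref{main} below) without
any of these results. Two observations make that possible.

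First, a Dirichlet eigenfunction solves the periodic or antiperiodic
problem with a point source at $x=0$. The Fourier coefficients of this
source are bounded, just like those of $v$. So the Neumann series that
produces the $2\times2$ matrix also handles the source, and only adds
one row and one column. The formula for $\mu_n$ is read off from the
determinant, whatever the size of $V(-2n)/V(2n)$. Dirichlet and
periodic eigenvectors are never compared.

Second, the integral of the square of an eigenfunction is given by a
derivative of the same matrix. Together with Bessel's inequality this
settles the basis problem, with no estimates of Riesz projections.

Several ingredients are old. The elimination of the nonresonant modes
is that of \cite{KM}; see \cite{KMo} for its use with bounded Fourier
coefficients. The splitting of the $2\times2$ determinant into two
scalar equations appears in \cite{P,DM13}. Lemma~\ref{beta} and the
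idea of its proof are from \cite{DM14}. The point source is the
classical view of a Dirichlet condition as a rank one perturbation at
infinite coupling (see \cite{GS}). Testing a biorthogonal pair of
systems by Bessel's inequality goes back to Bari \cite{B} and is used
in \cite{GT}, and the role of the two resonant coefficients of an
eigenfunction is known from \cite{Ma,SV,DM12}. Our contribution is the
bordered system \eqref{system} and the short derivation of the theorem
from it.

\section{Preliminaries}

Throughout, the sequence $(V(k))_{k\in2\mathbb{Z}}$ is bounded. We take
$V(0)=0$, since a constant only shifts all spectra. Then $v=Q'$, where
$Q=\sum_{k\ne0}(ik)^{-1}V(k)e^{ikx}\in L^2([0,\pi])$. As usual
\cite{SS,DM10},
$$
Ly=-\bigl(y^{[1]}\bigr)'-Qy',\qquad y^{[1]}=y'-Qy,
$$
where $y$ and $y^{[1]}$ are absolutely continuous. The boundary
conditions are
$$
Dir:\ y(0)=y(\pi)=0;\qquad
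Per^\pm:\ y(\pi)=\pm y(0),\quad y^{[1]}(\pi)=\pm y^{[1]}(0).
$$
We write $Per$ for $Per^+$ if $n$ is even and for $Per^-$ if $n$ is
odd.

Let $\Gamma=n+2\mathbb{Z}$. The functions $e_k=e^{ikx}$, $k\in\Gamma$,
form an orthonormal basis of $L^2([0,\pi],dx/\pi)$, whose norm is
denoted by $\|\cdot\|$. We identify a function $y$ with its sequence of
coefficients $(y_k)_{k\in\Gamma}$, and put
$$
(Vy)_k=\sum_{j\in\Gamma}V(k-j)y_j,\qquad
[f,g]=\sum_{k\in\Gamma}f_{-k}\,g_k,\qquad \delta=(1)_{k\in\Gamma}.
$$
The operator $V:\ell^1\to\ell^\infty$ is bounded and symmetric with
respect to the bilinear form $[\cdot,\cdot]$. For $y\in\ell^1$ we have
$y(0)=[\delta,y]$, and for $f,g\in L^2$ we have
$[f,g]=\frac1\pi\int_0^\pi fg\,dx$. On the domain of $L_{Per}$,
integration by parts gives
$\pi[Lf,g]=\int_0^\pi(f'g'-Q\,(fg)')\,dx$, so
\begin{equation}
\label{sym} [Lf,g]=[f,Lg].
\end{equation}

\begin{Lemma}
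\label{source}
The solutions of $Ly=\lambda y$ with $y(\pi)=(-1)^ny(0)$ are exactly
the sequences $y\in\ell^1(\Gamma)$ such that, for some constant $c$,
\begin{equation}
\label{fourier} (\lambda-k^2)y_k=(Vy)_k+c,\qquad k\in\Gamma.
\end{equation}
Such a solution satisfies $Per$ if and only if $c=0$, and $Dir$ if and
only if $[\delta,y]=0$.
\end{Lemma}

\begin{proof}
In both descriptions $y$ belongs to $H^1([0,\pi])$ and
$y(\pi)=(-1)^ny(0)$; in the second one this is because
$y_k=O(k^{-2})$. Any such function has $(y')_k=iky_k$ and lies in
$\ell^1$. By Parseval's identity, $(Vy)_k=ik(Qy)_k-(Qy')_k$. Hence
$$
(\lambda-k^2)y_k-(Vy)_k=ik\,\bigl(y^{[1]}\bigr)_k+(Qy'+\lambda y)_k .
$$
If $Ly=\lambda y$, then $Qy'+\lambda y=-(y^{[1]})'$, and integration by
parts shows that the right side equals the constant
$$
c=\frac1\pi\left(y^{[1]}(0)-(-1)^ny^{[1]}(\pi)\right).
$$
Conversely, let the right side be constant, and extend $y$ by
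$y(x+\pi)=(-1)^ny(x)$. The distribution $(y^{[1]})'+Qy'+\lambda y$ has
constant coefficients, so it is supported on $\pi\mathbb{Z}$. Since
$Qy'+\lambda y\in L^1$, the function $y^{[1]}$ is absolutely continuous
on $[0,\pi]$ and $Ly=\lambda y$.
\end{proof}

From now on $n$ is large, $\lambda=n^2+z$ with $|z|\le n/2$, and
$\varepsilon_n=(\log n)/n$. All estimates are uniform in $z$. Let
$\sum'$ denote a sum over $j\in\Gamma\setminus\{\pm n\}$. The identity
$\frac1{n^2-j^2}=\frac1{2n}\bigl(\frac1{n-j}+\frac1{n+j}\bigr)$ gives
\begin{equation}
\label{sums}
\begin{gathered}
{\sum}'\frac1{|n^2-j^2|}=O(\varepsilon_n),\qquad
{\sum}'\frac1{(n^2-j^2)^2}\le\frac1{n^2},\\
{\sum}'\frac1{n^2-j^2}=-\frac1{2n^2}.
\end{gathered}
\end{equation}
Indeed, in the first sum the terms with $|j|>2n$ contribute $O(1/n)$
and the others give harmonic sums. The second bound follows from the
triangle inequality in $\ell^2$ and $\sum_{m\ne0}(2m)^{-2}<1$. The
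third sum telescopes.

Let $G$ be the operator of multiplication by the sequence
$$
d_{\pm n}=0,\qquad d_j=\frac1{n^2-j^2+z}\quad(j\ne\pm n).
$$
For $j\ne\pm n$ we have $|n^2-j^2|\ge4n-4$, so $|d_j|\le2/|n^2-j^2|$.
Thus $G:\ell^\infty\to\ell^1$ has norm $O(\varepsilon_n)$, and
$$
R=(1-GV)^{-1}G=G+GVG+GVGVG+\cdots
$$
is an operator $\ell^\infty\to\ell^1$ of norm $O(\varepsilon_n)$,
analytic in $z$. Like $G$ and $V$, it is symmetric with respect to
$[\cdot,\cdot]$. From $R=G(1+VR)$ we get
\begin{equation}
\label{R}
(Rf)_{\pm n}=0,\qquad \|Rf\|=O(1/n)\,\|f\|_{\ell^\infty},\qquad
\frac{dR}{dz}=-R^2.
\end{equation}
The estimate uses the second sum in \eqref{sums}. For the last
identity, differentiate and use $dG/dz=-G^2$ to obtain
$(1-GV)\,dR/dz=-GR$.

Consider the three bounded sequences
$$
f^+=(V(k+n))_{k\in\Gamma},\qquad f^-=(V(k-n))_{k\in\Gamma},\qquad\delta.
$$
Their pairings through $R$ define analytic functions of $z$ (we drop
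the index $n$):
\begin{equation}
\label{entries}
\begin{aligned}
\alpha&=[f^+,Rf^-],&\qquad \beta^\pm&=V(\pm2n)+[f^\pm,Rf^\pm],\\
s&=[\delta,R\delta],& p_\pm&=1+[f^\pm,R\delta].
\end{aligned}
\end{equation}
Expanding $R$ shows that $\alpha$ and $\beta^\pm$ are the functionals
used in \cite{DM14}. We also put $w=z-\alpha(z)$.

\begin{Proposition}
\label{reduction}
The number $n^2+z$ is a $Per$ eigenvalue if and only if
\begin{equation}
\label{per} w^2=\beta^+\beta^-,
\end{equation}
and its eigenfunctions are $ae_n+be_{-n}+R(af^-+bf^+)$, where
$wa=\beta^+b$ and $wb=\beta^-a$. It is a Dirichlet eigenvalue if and
only if
\begin{equation}
\label{dir}
(2p_+p_-+sw)\,w=s\beta^+\beta^--p_-^2\beta^+-p_+^2\beta^-.
\end{equation}
Moreover,
\begin{equation}
\label{size}
\alpha=O(\varepsilon_n),\quad \beta^\pm=O(1),\quad
p_\pm=1+O(\varepsilon_n),\quad |s|\le\frac1n+O(\varepsilon_n^2).
\end{equation}
\end{Proposition}

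\begin{proof}
Write $y=ae_n+be_{-n}+r$ with $r_{\pm n}=0$. The equations
\eqref{fourier} with $k\ne\pm n$ say that
$r=G(af^-+bf^++c\delta+Vr)$, that is,
$$
r=R(af^-+bf^++c\delta).
$$
Since $(Vy)_{\pm n}=[f^\pm,y]$, the equations with $k=n$ and $k=-n$,
followed by the condition $[\delta,y]=0$, become
\begin{equation}
\label{system}
\begin{pmatrix}
-w&\beta^+&p_+\\ \beta^-&-w&p_-\\ p_-&p_+&s
\end{pmatrix}
\begin{pmatrix}a\\b\\c\end{pmatrix}=0.
\end{equation}
For a solution of \eqref{fourier}, $y=0$ if and only if $a=b=c=0$. By
Lemma~\ref{source}, the $Per$ problem consists of the first two rows
with $c=0$, and the Dirichlet problem consists of all three rows. The
two determinants give \eqref{per} and \eqref{dir}.

The first three estimates in \eqref{size} follow from the bound on the
norm of $R$. Finally, $s=\sum'd_j+O(\varepsilon_n^2)$, and by
\eqref{sums}
$$
\Bigl|{\sum}'d_j\Bigr|
=\Bigl|\frac1{2n^2}+z\,{\sum}'\frac{d_j}{n^2-j^2}\Bigr|
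\le\frac1{2n^2}+\frac1n. \qedhere
$$
\end{proof}

\section{Weights and weighted spaces}

We keep the terminology of \cite{DM14}. A {\em weight} is an even
sequence $\Omega$ on $2\mathbb{Z}$ that is nondecreasing for $k\ge0$
and has $\Omega(0)=1$. The space $W_\infty(\Omega)$ consists of the
potentials with
$$
\|v\|_\Omega=\sup_k|V(k)|\,\Omega(k)<\infty;
$$
their Fourier coefficients are bounded. A weight is {\em almost
submultiplicative} if $\Omega(k+m)\le C\,\Omega(k)\Omega(m)$ for all
$k,m$, and {\em slowly increasing} if $\Omega(2k)\le C\,\Omega(k)$ for
all $k$. The second property implies the first, because
$|k+m|\le2\max(|k|,|m|)$.

We consider two kinds of weights, each with its own rate $\rho_n$.
\begin{enumerate}
\item[(I)] $\Omega=\omega\tilde\Omega$, where $\tilde\Omega$ is almost
submultiplicative, $\omega$ is slowly increasing, and
$\sum_{k\ne0}(|k|\,\omega(k))^{-1}<\infty$. Here $\rho_n=1/n$.
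\item[(II)] $\Omega$ is any almost submultiplicative weight. Here
$\rho_n=\varepsilon_n$, and we put $\omega=1$, $\tilde\Omega=\Omega$.
\end{enumerate}
Let $v\in W_\infty(\Omega)$ with $\Omega$ as in (I) or (II), and let
$\Delta\subset\mathbb{N}$ be infinite. We call the pair $(v,\Delta)$
{\em admissible} if one of the following holds, for both signs.
\begin{enumerate}
\item[(i)] $|V(\pm2n)|\,\Omega(2n)/\rho_n\to\infty$ as $n\to\infty$,
$n\in\Delta$.
\item[(ii)] $|V(k)|\,\Omega(k)\to0$ as $|k|\to\infty$, and
$\displaystyle\liminf_{n\in\Delta}|V(\pm2n)|\,\Omega(2n)/\rho_n>0$.
\end{enumerate}
The four combinations are the hypotheses of parts (a) and (b) of
Theorems 11 and 13 in \cite{DM14}. The next lemma is the content of
those two theorems. As usual, $a_n\sim b_n$ means $a_n/b_n\to1$, and
$a_n\asymp b_n$ means that $|a_n/b_n|$ stays between two positive
constants for large $n$.

\begin{Lemma}
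\label{beta}
If $(v,\Delta)$ is admissible, then for $n\in\Delta$, $n\to\infty$,
\begin{equation}
\label{bV}
\beta^\pm(z)\sim V(\pm2n)\quad\text{uniformly in }|z|\le n/2.
\end{equation}
\end{Lemma}

\begin{proof}
Replacing $V(k)$ by $V(-k)$ interchanges $\beta^+$ and $\beta^-$, so
consider
$$
\beta^+-V(2n)=\sum_{m\ge1}\ \sum_{j_1,\dots,j_m}
V(n-j_1)V(j_1-j_2)\cdots V(j_m+n)\,d_{j_1}\cdots d_{j_m}.
$$
The arguments of the $m+1$ factors $V$ add up to $2n$, and $\Omega$ is
almost submultiplicative. So the product of these factors is at most
$C^m\|v\|_\Omega^{m+1}/\Omega(2n)$ in modulus. By \eqref{sums}, the
terms with $m\ge2$ contribute $O(\varepsilon_n^2)/\Omega(2n)$.

For $m=1$ the summand is even in $j=j_1$, so let $j\ge0$. Then
$\omega(2n)\le C\omega(n+j)$ and
$\tilde\Omega(2n)\le C\tilde\Omega(n+j)\tilde\Omega(n-j)$. Therefore
$$
\Omega(2n)\,|V(n-j)V(n+j)|\le\frac{C^2\|v\|_\Omega\,h_n}{\omega(n-j)},
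\qquad h_n=\sup_{|k|\ge n}|V(k)|\,\Omega(k).
$$
Also $\sum_{j\ge0}|d_j|/\omega(n-j)=O(\rho_n)$. In case (I) this
follows from $|d_j|\le2/(n|n-j|)$, and in case (II) from \eqref{sums}.
Altogether,
$$
\Omega(2n)\,|\beta^+-V(2n)|=O(h_n\rho_n+\varepsilon_n^2).
$$
The right side is always $O(\rho_n)$, and it is $o(\rho_n)$ under (ii).
\end{proof}

\section{Main results}

All three eigenvalues will be found from equations of one form.

\begin{Lemma}
\label{fixed}
Let $\varphi,\psi$ be analytic in $|z|\le n/2$ and bounded there by a
constant independent of $n$. For large $n$, the equation
$z-\alpha(z)=\varphi(z)$ has exactly one root $z_\varphi$ in this disc.
Moreover, $z_\varphi=O(1)$ and
$$
z_\varphi-z_\psi=(1+O(1/n))\bigl(\varphi(z_\varphi)-\psi(z_\psi)\bigr).
$$
\end{Lemma}

\begin{proof}
Since $\alpha+\varphi=O(1)$, Rouch\'e's theorem gives a unique root,
and this root is $O(1)$. By Cauchy's estimate $\alpha'=O(1/n)$ in
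$|z|\le n/4$, so
$\alpha(z_\varphi)-\alpha(z_\psi)=O(1/n)(z_\varphi-z_\psi)$. Now
subtract the two equations.
\end{proof}

\begin{Theorem}
\label{main}
Let $(v,\Delta)$ be admissible, where $\Delta\subset2\mathbb{N}$ or
$\Delta\subset2\mathbb{N}+1$. There is $N$ such that for $n\in\Delta$,
$n>N$, the disc $|\lambda-n^2|\le n/2$ contains exactly two $Per$
eigenvalues $\lambda_n^\pm$, both simple, and exactly one point $\mu_n$
of the Dirichlet spectrum. All three are $n^2+O(1)$.

For any labelling of $\lambda_n^\pm$ there are square roots
$\xi_n=\sqrt{V(2n)}$ and $\eta_n=\sqrt{V(-2n)}$ such that the following
holds as $n\to\infty$, $n\in\Delta$.

(a) $\lambda_n^+-\lambda_n^-\sim2\xi_n\eta_n$.

(b) $\mu_n-\lambda_n^+\sim-\frac12(\xi_n+\eta_n)^2$, unless $-1$ is a
cluster point of $(\eta_n/\xi_n)$.

(c) $\mu_n-\lambda_n^-\sim-\frac12(\xi_n-\eta_n)^2$, unless $1$ is a
cluster point of $(\eta_n/\xi_n)$.

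(d) $\mu_n-\frac12(\lambda_n^++\lambda_n^-)\sim-\frac12(V(2n)+V(-2n))$,
unless $-1$ is a cluster point of $(V(-2n)/V(2n))$.

(e) The normalized eigenfunctions $u_n^\pm$ of $\lambda_n^\pm$,
$n\in\Delta$, $n>N$, form a Riesz basis in their closed linear span if
and only if \eqref{ratio} holds for $n\in\Delta$.
\end{Theorem}

\begin{proof}
For large $n\in\Delta$ the numbers $V(\pm2n)$ are nonzero. Fix their
square roots $\xi=\xi_n$, $\eta=\eta_n$, and put
$\tau=(|\xi|^2+|\eta|^2)^{1/2}$. Note that $\tau=O(1)$.

\smallskip
{\em Step 1. The eigenvalues $\lambda_n^\pm$.}
By \eqref{bV}, the functions $\beta^+$ and $\beta^-$ have analytic
square roots $A(z)\sim\xi$ and $B(z)\sim\eta$ in $|z|\le n/2$. So
\eqref{per} splits into the two equations $w=\pm AB$. By
Lemma~\ref{fixed}, each has exactly one root $z^\pm=O(1)$. At these
roots
\begin{equation}
\label{wpm} w(z^\pm)=\pm\xi\eta\,(1+o(1)),
\end{equation}
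and hence $z^+-z^-\sim2\xi\eta\ne0$. Changing the sign of $\eta$
interchanges $z^+$ and $z^-$, so we may assume that
$\lambda_n^\pm=n^2+z^\pm$. This proves (a).

\smallskip
{\em Step 2. The eigenvalue $\mu_n$.}
By \eqref{size}, $|sw|\le\frac12+o(1)$ in the whole disc, so
$|2p_+p_-+sw|\ge1$ there. Thus \eqref{dir} reads $w=\varphi(z)$, where
$$
\varphi=\frac{s\beta^+\beta^--p_-^2\beta^+-p_+^2\beta^-}{2p_+p_-+sw}
$$
is analytic and $O(1)$. By Lemma~\ref{fixed} it has exactly one root
$z^0=O(1)$, and $\mu_n=n^2+z^0$. At this root $sw=O(1/n)$, so
\eqref{size} and \eqref{bV} give
$$
w(z^0)=-\tfrac12(\xi^2+\eta^2)+o(\tau^2).
$$
Subtracting \eqref{wpm} and using Lemma~\ref{fixed} again, we obtain
\begin{equation}
\label{triangle}
\mu_n-\lambda_n^\pm=-\tfrac12(\xi\pm\eta)^2+o(\tau^2).
\end{equation}
If $\mp1$ is not a cluster point of $(\eta_n/\xi_n)$, then
$|\xi\pm\eta|\asymp\tau$, which proves (b) and (c). The mean of the two
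formulas \eqref{triangle} gives (d), since $|\xi^2+\eta^2|\asymp\tau^2$
under the assumption made there.

\smallskip
{\em Step 3. The eigenfunctions.}
By Proposition~\ref{reduction}, the eigenspace of $\lambda_n^\pm$ is
spanned by
$$
y=ae_n+be_{-n}+Rf,\qquad a=A(z^\pm),\quad b=\pm B(z^\pm),\quad
f=af^-+bf^+.
$$
By \eqref{R}, $\|Rf\|=O(\tau/n)$. Hence $\|y\|\sim\tau$, and
$u_n^\pm=y/\|y\|$ satisfies
\begin{equation}
\label{u}
u_n^\pm=\tau^{-1}(\xi e_n\pm\eta e_{-n})+o(1),\qquad
{\sum}'|(u_n^\pm)_j|^2=O(n^{-2}),
\end{equation}
where $o(1)$ refers to the $L^2$-norm. Other normalizations differ by
unimodular factors, which do not affect (e).

Next, let primes denote derivatives in $z$ at $z^\pm$. Since
$a^2=\beta^+$ and $b^2=\beta^-$, \eqref{R} and \eqref{entries} give
$$
[y,y]=2ab+[Rf,Rf]=2ab-[f,R'f]=2ab\,(1-\alpha')-(\beta^+\beta^-)'.
$$
By Cauchy's estimate, $\alpha'=O(1/n)$ and
$(\beta^+\beta^-)'=O(|\xi\eta|^2/n)$. Therefore
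\begin{equation}
\label{kappa}
\bigl|[u_n^\pm,u_n^\pm]\bigr|\sim\kappa_n:=
\frac{2|\xi\eta|}{|\xi|^2+|\eta|^2}>0.
\end{equation}
In particular the eigenvalues are simple: if $(L-\lambda_n^\pm)g=u_n^\pm$
had a solution satisfying $Per$, then \eqref{sym} would give
$[u_n^\pm,u_n^\pm]=0$.

\smallskip
{\em Step 4. Proof of (e).}
Condition \eqref{ratio} means that $\liminf\kappa_n>0$. By \eqref{u},
the Hermitian inner product satisfies
$|\langle u_n^+,u_n^-\rangle|^2=1-\kappa_n^2+o(1)$. If \eqref{ratio}
fails, the angle between $u_n^+$ and $u_n^-$ tends to zero along a
subsequence, which is impossible in a Riesz basis.

Suppose that \eqref{ratio} holds, and let $u$ run over the system in
(e). For $g\in L^2$, \eqref{u} gives
$|[g,u_n^\pm]|\le|g_n|+|g_{-n}|+O(1/n)\|g\|$. Hence
\begin{equation}
\label{bessel} \sum_u|[g,u]|^2\le C\|g\|^2.
\end{equation}
By duality, every finite sum $g=\sum c_uu$ satisfies
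$\|g\|^2\le C\sum|c_u|^2$. On the other hand, by \eqref{sym}
eigenfunctions of different eigenvalues are orthogonal with respect to
$[\cdot,\cdot]$, so $c_u=[g,u]/[u,u]$. The denominators are bounded
away from zero by \eqref{kappa}, and \eqref{bessel} gives
$\sum|c_u|^2\le C_1\|g\|^2$. These two inequalities define a Riesz
basis in the closed span.
\end{proof}

The threshold $N$ in (e) is immaterial. If the system is a Riesz basis
in its closed span $U$, then
\begin{equation}
\label{P} Pg=\sum_u\frac{[g,u]}{[u,u]}\,u
\end{equation}
is a bounded projection onto $U$. By \eqref{sym}, its kernel contains
all root functions of the remaining eigenvalues. So any finite linearly
independent set of them may be added to the system.

To pass to the whole root function system we use one standard fact,
which was not needed above: for $Q\in L^2$ the operators $L_{Per^\pm}$
have nonempty resolvent sets \cite{SS,DM10}.

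\begin{Corollary}
\label{cor}
Let $(v,\Delta)$ be admissible, where $\Delta$ consists of all large
even (odd) integers. The periodic (antiperiodic) root function system
of $L$ contains a Riesz basis of $L^2([0,\pi])$ if and only if
\eqref{ratio} holds for $n\in\Delta$.
\end{Corollary}

\begin{proof}
The functional $[\cdot,u_n^\pm]$ is nonzero, and it vanishes on every
root function that is not a multiple of $u_n^\pm$. So a basis of root
functions contains a multiple of each $u_n^\pm$, and \eqref{ratio} is
necessary by part (e).

Conversely, assume \eqref{ratio}. Then $L^2=U\oplus E$, where $E$ is
the kernel of the projection \eqref{P}. For $g\in E$, the equations
$[g,u_n^\pm]=0$ form a linear system for $g_n,g_{-n}$. By \eqref{u}, it
has bounded coefficients, right side $O(\|g\|/n)$, and determinant of
modulus $\kappa_n+o(1)$. Hence $g_{\pm n}=O(\|g\|/n)$ for all large $n$
of the given parity. The unit ball of $E$ is therefore compact, so
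$\dim E<\infty$. By \eqref{sym}, the resolvent of $L_{Per}$ maps $E$
into itself. A Jordan basis of its restriction to $E$ consists of root
functions of $L_{Per}$, and completes $\{u_n^\pm\}$ to a Riesz basis.
\end{proof}

\section{Examples}

1. The signs in \eqref{triangle} can be checked on the Dirac comb,
$V(k)=t\ne0$ for all $k\ne0$. This potential is admissible with
$\Omega=1$, and we may take $\xi_n=\eta_n$. Theorem~\ref{main} gives
$\lambda_n^+-\lambda_n^-\to2t$, while \eqref{triangle} gives
$\mu_n-\lambda_n^-\to0$. In fact $\mu_n=\lambda_n^-=n^2-t$, because
$\sin nx$ solves \eqref{fourier} with this $\lambda$ and $c=0$.

\medskip

2. Let $V(2n)=1$ and $V(-2n)=n^{-1/2}$ for $n\ge1$ (compare
\cite[Section~5]{DM14}). This potential is also admissible with
$\Omega=1$. Now
$$
|\lambda_n^+-\lambda_n^-|\sim2n^{-1/4},\qquad
\mu_n-\lambda_n^\pm\to-\tfrac12 .
$$
The triangle degenerates, and neither the periodic nor the antiperiodic
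root functions contain a Riesz basis. Step 2 of the proof treats this
case in the same way as the previous one.

\medskip

3. The weights enter Section 4 only through \eqref{bV}. Suppose that
$(V(k))$ is bounded and that $\beta^\pm(z)\sim b_n^\pm$ uniformly in
$|z|\le n/2$, $n\in\Delta$, for some nonzero numbers $b_n^\pm$. Then
Theorem~\ref{main} and Corollary~\ref{cor} hold, with the same proofs,
after $V(\pm2n)$ is replaced by $b_n^\pm$. Boundedness of $(V(k))$ is
used throughout, and we do not treat the unbounded coefficients
considered among the examples of \cite[Section~5]{DM14}.

\end{document}
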